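\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\S{{\mathbb{S}}}
\def\Mod{{\rm Mod}}

\begin{document}

\title[Lefschetz fibrations with prescribed fundamental group]
{Lefschetz fibrations of small genus with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely presented group with $n$ generators is the fundamental group of a genus-$g$ Lefschetz fibration over the sphere for every $g\geq n+1$, whatever its relators are. A finitely presented quotient of the genus-$h$ surface group occurs for every $g\geq h+2$. Both statements are cases of one theorem, whose bound is sharp. It follows that the genus of a group, in the sense of Korkmaz, differs by at most two from the least genus of a surface group mapping onto it. We also compute the genus of free groups and of free abelian groups of odd rank.
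\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By theorems of Gompf~\cite{g} and Donaldson~\cite{d}, any finitely presented group $\Gamma$ occurs as the fundamental group of a Lefschetz fibration over $\S^2$. A direct construction was found by Amor\'os, Bogomolov, Katzarkov and Pantev~\cite{abkp}. It is then natural to ask how small the genus of the fiber can be.

Suppose that $\Gamma$ has a presentation with $n$ generators and $k$ relators, of syllable lengths $\ell_1,\ldots,\ell_k$. Korkmaz~\cite{k} realized $\Gamma$ in every genus $g\geq 2(n+\ell_1+\cdots+\ell_k-k)$. Kobayashi~\cite{ko} lowered this to $g\geq 2n+\max_i\ell_i-1$, and to $g\geq 2n$ when there are no relators. Kobayashi and Monden~\cite{km} gave a construction with sections of square $-1$. Recently Altun\"oz and \c{C}engel~\cite{ac} obtained fibrations of small slope and of genus $3n$, where their proof uses a presentation with relators of a special form. For the free group of rank $n$, the least possible genus was known only to lie between $n$ and $2n$.

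The aim of this paper is to find the optimal bound in terms of $n$. We realize $\Gamma$ in every genus $g\geq n+1$, and show that the free group does not occur in smaller genus. We also prove a bound adapted to the individual group. The fundamental group of the fiber always maps onto that of the total space, so $\Gamma$ can occur in genus $h$ only if it is a quotient of the genus-$h$ surface group. We show that, conversely, every finitely presented quotient of this surface group occurs in every genus $g\geq h+2$. At the cost of a universal additive constant, the fibrations can be chosen to have a section of square $-1$.

The constructions in~\cite{k,ko} begin with a fixed fibration whose fundamental group is a surface group of about half the genus of the fiber. This is the source of the factor $2$ in their bounds. We begin instead with a homomorphism from the fundamental group of the fiber, and compare products of Dehn twists about curves in its kernel. The main point is that, on a surface of genus two, a \emph{fixed} power of the boundary twist has positive factorizations containing \emph{arbitrarily high} powers of a given separating twist, with all curves in the kernel. These high powers cancel the left Dehn twists that appear when relations on overlapping subsurfaces are combined. All factorizations come from finitely many explicit substitutions, but they are long, and we do not write them out as single words.

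Some of the ingredients are borrowed. Exchanging a high power of one twist for that of another by means of a commutator with one fixed entry is an idea of Dalyan, Korkmaz and Pamuk~\cite{dkp}. They, and Baykur, Monden and Van Horn-Morris~\cite{bmv}, used it to produce arbitrarily long positive factorizations. Cancelling twists between relations on overlapping subsurfaces is the technique of Baykur~\cite{b}. Killing elements of the fundamental group by twisted fiber sums is the method of~\cite{k}.

The paper is organized as follows. Section~\ref{sec:prelim} states the main results and collects the tools from mapping class groups. Section~\ref{sec:lf} reduces the construction of a fibration to a single inequality between Dehn twists. The constructions are carried out in Section~\ref{sec:proof}. In Section~\ref{sec:genus} we prove that the bound is sharp and estimate the genus of various groups. Section~\ref{sec:problems} gives an application to first Betti numbers and lists some problems.

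\section{Preliminaries and the main results}\label{sec:prelim}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, let $\Sigma_g^1$ be $\Sigma_g$ with an open disc removed, and put $\pi_g=\pi_1(\Sigma_g)$. Let $F_m$ be the free group of rank $m$. All Lefschetz fibrations are over $\S^2$ and are relatively minimal.

\begin{theorem}\label{thm:main}
Let $h,m\geq 0$, and let $\Gamma$ be a finitely presented quotient of $(\pi_h\times\Z)*F_m$. Then for every $g\geq h+m+2$ there is a genus-$g$ Lefschetz fibration $X\to\S^2$, with singular fibers and with a section, such that $\pi_1(X)\cong\Gamma$. In particular, for a finitely presented group $\Gamma$ such a fibration exists
\begin{itemize}
\item[(a)] for every $g\geq n+1$, if $\Gamma$ is generated by $n\geq1$ elements;
\item[(b)] for every $g\geq h+2$, if $\Gamma$ is a quotient of $\pi_h$.
\end{itemize}
\end{theorem}

Part (a) is the case $h=0$, $m=n-1$, and part (b) follows from the case $m=0$. We will see in Theorem~\ref{thm:sharp} that there is no pair $(h,m)$ for which the bound $h+m+2$ can be lowered.

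\begin{theorem}\label{thm:pencil}
There is an absolute constant $C$ with the following property. If $\Gamma$ is as in Theorem~\ref{thm:main} and $g\geq h+m+C$, then there is a genus-$g$ Lefschetz fibration $X\to\S^2$, with a section of square $-1$, such that $\pi_1(X)\cong\Gamma$.
\end{theorem}

\subsection{Relations among Dehn twists}
For a compact oriented surface $S$, the mapping class group $\Mod(S)$ consists of the isotopy classes of diffeomorphisms fixing $\partial S$ pointwise. We compose from right to left. A \emph{curve} is a simple closed curve, and $t_c$ is the right Dehn twist about $c$. Thus $ft_cf^{-1}=t_{f(c)}$, and twists about boundary components are central. We use the following known relations.

\smallskip
\noindent\emph{The lantern relation}~\cite{fm}. Let $c$ be a curve that divides a four-holed sphere into two pairs of pants. Then the product of the four boundary twists equals $t_ct_{c'}t_{c''}$ for two other curves $c',c''$ on this sphere.

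\smallskip
\noindent\emph{The daisy relation}~\cite{emv}. Consider a disc with boundary $\delta$, with one hole bounded by $e$, and with marked points $p_1,\ldots,p_k$. There are curves $v_i$ enclosing just the hole and $p_i$, and a curve $u$ enclosing all the marked points but not the hole, such that
\begin{equation}\label{eq:daisy}
t_{v_1}\cdots t_{v_k}t_u=t_\delta t_e^{k-1}.
\end{equation}
This follows from the lantern relation by induction on $k$.

\smallskip
\noindent\emph{The holed torus relations}~\cite{koz}. Consider a torus with $r$ boundary components $\delta_1,\ldots,\delta_r$. Let $a_1,\ldots,a_r$ be disjoint nonseparating curves, numbered cyclically, which cut it into $r$ pairs of pants, each containing one $\delta_i$. Let $d$ be a curve meeting each $a_i$ once. For $r=1,2,4$ we have, respectively,
\begin{align}
t_{\delta_1}&=(t_{a_1}t_d)^6,\label{eq:one}\\
t_{\delta_1}t_{\delta_2}&=(t_{a_1}t_dt_{a_2})^4=(t_{a_1}^2t_{a_2}t_d)^3,\label{eq:two}\\
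t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}&=(t_{a_1}t_{a_3}t_dt_{a_2}t_{a_4}t_d)^2.\label{eq:four}
\end{align}
The last expression in~\eqref{eq:two} is the star relation with one hole capped off.

\smallskip
\noindent\emph{The relation of type $D$}~\cite[Section~2.3]{lp}. Let $c_1,\ldots,c_{2j}$ be a chain of curves, and let $c_0$ meet $c_2$ once and miss the others. A regular neighborhood of the union has genus $j$ and two boundary components $u$ and $v$, where $u$ bounds a pair of pants together with $c_0$ and $c_1$. Then
\begin{equation}\label{eq:D}
(t_{c_0}t_{c_1}\cdots t_{c_{2j}})^{4j}=t_vt_u^{2j-1}.
\end{equation}
This relation is needed only for Theorem~\ref{thm:pencil}.

\subsection{Comparing products of Dehn twists}
Let $S$ be connected, with a base point on $\partial S$, and let $\varphi:\pi_1(S)\to\Gamma$ be a homomorphism. A \emph{$\varphi$-curve} is a curve whose free homotopy class lies in $\ker\varphi$. Let $G(\varphi)$ be the group, and $P(\varphi)$ the monoid with identity, generated by the right twists about all $\varphi$-curves. For $f,f'\in G(\varphi)$ we write
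\[
f\leq f'\quad\mbox{if}\quad f'f^{-1}\in P(\varphi).
\]
A twist about $c$ changes a loop by inserting conjugates of $c^{\pm1}$. Hence $G(\varphi)$ preserves $\varphi$ and permutes the $\varphi$-curves, so that $P(\varphi)$ is invariant under conjugation by $G(\varphi)$. The following rules are immediate from this.
\begin{itemize}
\item The relation $\leq$ is reflexive and transitive. If $f_1\leq f_1'$ and $f_2\leq f_2'$, then $f_1f_2\leq f_1'f_2'$. In particular, common factors may be cancelled on either side.
\item If $f$ is obtained by deleting some factors from a product $f'$ of right twists about $\varphi$-curves, then $f\leq f'$.
\item Inequalities are preserved under conjugation by any mapping class that permutes the $\varphi$-curves.
\item If $S\subset S'$ and every $\varphi$-curve on $S$ is a $\varphi'$-curve on $S'$, then an inequality for $\varphi$ gives the same inequality for $\varphi'$.
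\end{itemize}

\section{Lefschetz fibrations and admissible epimorphisms}\label{sec:lf}

We refer to~\cite{gs} for Lefschetz fibrations and recall only what we need. Let $g\geq1$, let $\delta$ be the boundary of $\Sigma_g^1$, and suppose that
\[
t_{c_1}t_{c_2}\cdots t_{c_r}=t_\delta^L
\]
in $\Mod(\Sigma_g^1)$. Those $c_i$ that are essential on $\Sigma_g$ are the vanishing cycles of a genus-$g$ Lefschetz fibration $X\to\S^2$ with a section. The group $\pi_1(X)$ is the quotient of $\pi_g$ by the normal closure of the $c_i$. If no $c_i$ is parallel to $\delta$, then the section has square $-L$.

Let us call an epimorphism $\varphi:\pi_1(\Sigma_g^1)\to\Gamma$ \emph{admissible} if $\delta$ is a $\varphi$-curve and there are $\varphi$-curves $a$ and $d$, meeting transversely once, such that
\[
t_a\leq t_\delta^K\quad\mbox{for some }K\geq1.
\]
The composition of an admissible epimorphism with any epimorphism $\Gamma\to\Gamma'$ is admissible. Note also that if two $\varphi$-curves $c,c'$ meet once, then $t_ct_{c'}$ takes $c$ to $c'$, so their twists are conjugate in $G(\varphi)$. In particular $t_d\leq t_\delta^K$.

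The next theorem takes care of all the relators without adding any handles.

\begin{theorem}\label{thm:realize}
Let $\Gamma$ be finitely presented and let $\varphi:\pi_1(\Sigma_g^1)\to\Gamma$ be admissible. Then, for some $L\geq1$, the element $t_\delta^L$ is a product of right twists about $\varphi$-curves that normally generate $\ker\varphi$. Consequently, $\Gamma$ is the fundamental group of a genus-$g$ Lefschetz fibration with singular fibers and with a section.
\end{theorem}

\begin{proof}
Put $S=\Sigma_g^1$. Since $t_at_d\leq t_\delta^{2K}$, there is a factorization $R$ of $t_\delta^{2K}$ into right twists about $\varphi$-curves, among which are $a$ and $d$.

Cut $S$ along $d$ and cap off the two new boundary circles with discs $D_+$ and $D_-$. Call the resulting surface $S_0$. The space obtained by attaching a disc to $S$ along $d$ is homotopy equivalent to $S_0$ together with an arc joining the centers of $D_+$ and $D_-$. The curve $a$ runs over this arc once. Hence
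\[
\pi_1(S)/\langle\!\langle d\rangle\!\rangle=\pi_1(S_0)*\langle a\rangle,
\qquad
\pi_1(S)/\langle\!\langle a,d\rangle\!\rangle=\pi_1(S_0).
\]
Thus $\varphi$ induces an epimorphism $\varphi_0:\pi_1(S_0)\to\Gamma$. As $\Gamma$ is finitely presented and $\pi_1(S_0)$ is finitely generated, $\ker\varphi_0$ is normally generated by finitely many elements $w_1,\ldots,w_k$.

Let $w\in\pi_1(S_0)$. Choose an isotopy of $S_0$ that fixes $\partial S_0$ and $D_-$, drags $D_+$ around a loop representing $w$, and returns $D_+$ to itself by the identity. Its final map determines a handle slide $f_w\in\Mod(S)$, which fixes $d$. With the appropriate direction of dragging, the induced automorphism of $\pi_1(S_0)*\langle a\rangle$ is the identity on $\pi_1(S_0)$ and takes $a$ to $wa$.

If $w\in\ker\varphi_0$, then $f_w$ preserves $\varphi$. So $f_wRf_w^{-1}$ is again a factorization of $t_\delta^{2K}$ into right twists about $\varphi$-curves. One of these curves is $f_w(a)$, which represents $w$ in $\pi_1(S_0)$. Therefore
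\[
R\,(f_{w_1}Rf_{w_1}^{-1})\cdots(f_{w_k}Rf_{w_k}^{-1})=t_\delta^{2K(k+1)}
\]
is a factorization of the required kind. Since $\delta$ is a $\varphi$-curve, the corresponding fibration has fundamental group $\Gamma$. It has singular fibers because $a$ is nonseparating.
\end{proof}

We record one more consequence of admissibility.

\begin{lemma}\label{lem:Q}
Let $\varphi$ be admissible. Then $\Sigma_g^1$ contains a two-holed torus $Q$, bounded by $\delta$ and another curve $u$, such that $\varphi$ is trivial on $\pi_1(Q)$ and $t_u\leq t_\delta^M$ for some $M\geq1$.
\end{lemma}

\begin{proof}
Join $a\cup d$ to $\delta$ by an arc, and let $Q$ be a regular neighborhood of the union of $a$, $d$, $\delta$ and the arc. (If $g=1$, then $u$ bounds a disc.) The group $\pi_1(Q)$ is generated by conjugates of $a$, $d$ and $\delta$, so $\varphi$ is trivial on it. By~\eqref{eq:two}, there is a curve $a'\subset Q$ meeting $d$ once with $t_\delta t_u=(t_at_dt_{a'})^4$. The twists $t_a,t_d,t_{a'}$ are conjugate in $G(\varphi)$. Hence $t_u\leq t_\delta t_u\leq t_\delta^{12K}$.
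\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:pencil}}\label{sec:proof}

By Theorem~\ref{thm:realize}, our task is to construct admissible epimorphisms. All of the constructions rest on the following proposition.

\subsection{An inequality in genus two}
Let $W$ be a surface of genus two with boundary components $\delta_1$ and $\delta_2$. Let $s$ be a curve dividing $W$ into two-holed tori $W_1\supset\delta_1$ and $W_2\supset\delta_2$. Choose oriented nonseparating curves $x\subset W_1$ and $y\subset W_2$, and put $z=t_{\delta_1}t_{\delta_2}$.

\begin{proposition}\label{prop:key}
Let $\xi:\pi_1(W)\to\Z$ be the algebraic intersection number either with $[x]$ or with $[x]-[y]$. Then the following inequalities hold with respect to $\xi$.
\begin{itemize}
\item[(a)] There are $\xi$-curves $a$ and $d$, meeting once, such that $t_a\leq z$.
\item[(b)] There is an integer $K\geq1$ such that $t_s^N\leq z^K$ for all $N\geq0$.
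\end{itemize}
\end{proposition}

\begin{proof}
Call a curve $b$ a \emph{meridian} if $\xi$ is, up to sign, the algebraic intersection number with $b$. In the first case $x$ is a meridian, and in the second case a suitable band sum of $x$ and $y$ is one. A meridian $b$ is nonseparating, so cutting along it gives a torus $W_b$ with four boundary components $\delta_1,\delta_2,b_+,b_-$. Every curve on $W_b$ is a $\xi$-curve. We say that a curve is \emph{$b$-good} if it is a nonseparating curve on $W_b$.

\smallskip
\noindent\emph{Step 1. Let $b$ be a meridian. There are disjoint $b$-good curves $a_1,\ldots,a_4$ with
\begin{equation}\label{eq:b}
t_b\leq t_{a_1}t_{a_2}t_{a_3}t_{a_4},
\end{equation}
and $t_c\leq z$ for every $b$-good curve $c$.}

Choose $a_1,\ldots,a_4,d$ on $W_b$ as in~\eqref{eq:four}, in such a way that $b_+$ lies between $a_1$ and $a_2$, and $b_-$ lies between $a_3$ and $a_4$. On $W$, these two pairs of pants are glued along $b$ to form a four-holed sphere bounded by the $a_i$. Its first homology is generated by the $a_i$, so every curve on it is a $\xi$-curve. The lantern relation now gives~\eqref{eq:b}. Deleting three of the factors $t_d$ from~\eqref{eq:four}, we find
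\[
t_b^2z=(t_{a_1}t_{a_3}t_dt_{a_2}t_{a_4}t_d)^2\geq(t_{a_1}t_{a_2}t_{a_3}t_{a_4})^2t_d\geq t_b^2t_d.
\]
Hence $t_d\leq z$. The group $\Mod(W_b)$ acts transitively on $b$-good curves, and its image in $\Mod(W)$ preserves $\xi$ and commutes with $z$. So $t_c\leq z$ for every $b$-good $c$. Taking $a=a_1$ proves (a).

\smallskip
For two sequences $(f_N)$ and $(f'_N)$ in $G(\xi)$, write $f_N\preceq f'_N$ if there is a $K$, independent of $N$, such that $f_N\leq z^Kf'_N$ for all $N\geq0$. Since $z$ is central, $\preceq$ is transitive and compatible with products. We must show that $t_s^N\preceq1$.

\smallskip
\noindent\emph{Step 2. If $c$ and $c'$ are $b$-good for the same meridian $b$, then $t_c^N\preceq t_{c'}^N$.}

The group $\Mod(W_b)$ is generated by twists about nonseparating curves together with boundary twists~\cite[Section~4.4]{fm}, and the latter act trivially on curves. So $c=\psi(c')$, where $\psi$ is a product of, say, $r$ right or left twists about $b$-good curves. By Step 1 we have $\psi\leq z^r$ and $\psi^{-1}\leq z^r$. The second inequality is preserved under conjugation by $t_{c'}^N$. Therefore
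\[
t_c^Nt_{c'}^{-N}=\psi\cdot\big(t_{c'}^N\psi^{-1}t_{c'}^{-N}\big)\leq z^{2r}
\]
for all $N$.

\smallskip
\noindent\emph{Step 3. If $b$ is a meridian and $c$ is $b$-good, then $t_c^N\preceq1$ and $t_b^N\preceq 1$.}

Choose a curve $b'$ on $W_b$ that cuts off a four-holed sphere containing $\delta_1$, $\delta_2$ and $b_-$. The other piece $Y$ is a two-holed torus bounded by $b_+$ and $b'$. Modulo boundary classes, $b'$ is homologous to $\pm b$, so it is also a meridian. Relation~\eqref{eq:two} on $Y$ has the form $t_bt_{b'}=(t_e^2t_{e'}t_{d'})^3$, where $e$ and $e'$ are disjoint and $d'$ meets each of them once. Thus
\[
t_e^6t_{e'}^3\leq t_bt_{b'}.
\]
The curves $e$ and $e'$ are both $b$-good and $b'$-good. By~\eqref{eq:b} and Step 2, applied to each of the two meridians, we have $t_b^N\preceq t_e^{4N}$ and $t_{b'}^N\preceq t_e^{4N}$. Using Step 2 once more,
\[
t_e^{9N}\preceq t_e^{6N}t_{e'}^{3N}\leq t_b^Nt_{b'}^N\preceq t_e^{8N}.
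\]
Cancelling $t_e^{8N}$ gives $t_e^N\preceq1$. It follows that $t_c^N\preceq t_e^N\preceq1$ and $t_b^N\preceq t_e^{4N}\preceq1$.

\smallskip
\noindent\emph{Step 4. We have $t_s^N\preceq1$.}

Choose $x'\subset W_1$ so that $x\cup x'$ cuts $W_1$ into two pairs of pants, one containing $\delta_1$ and the other containing $s$. Choose $y'\subset W_2$ in the same way. Orient $x'$ and $y'$ so that they are homologous to $x$ and $y$ modulo boundary classes. The two pairs of pants adjacent to $s$ form a four-holed sphere bounded by the $\xi$-curves $x,x',y,y'$. As in Step 1, the lantern relation gives $t_s\leq t_xt_{x'}t_yt_{y'}$, and so
\[
t_s^N\leq t_x^Nt_{x'}^Nt_y^Nt_{y'}^N.
\]
It remains to check that Step 3 applies to each of the four curves.

If $\xi$ is given by $[x]$, then $x$ and $x'$ are meridians, while $y$ and $y'$ are $x$-good. Suppose that $\xi$ is given by $[x]-[y]$. Since $x\cup y$ does not separate $W$, there is a band sum $b$ of $x$ and $y$ that is disjoint from both and has class $[x]-[y]$. This is a meridian. On the capped-off surface, the class of $b$ is independent modulo $2$ of the class of $x$, and also of that of $y$. Hence $x$ and $y$ are $b$-good. The same argument applies to the pair $x',y'$. This proves (b).
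\end{proof}

\subsection{Free groups}
A free generator can be added at the cost of one handle.

\begin{proposition}\label{prop:stab}
If there is an admissible epimorphism $\pi_1(\Sigma_g^1)\to\Gamma$, then there is an admissible epimorphism $\pi_1(\Sigma_{g+1}^1)\to\Gamma*\Z$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the given epimorphism. Write $S=\Sigma_g^1$, and denote its boundary by $v$. Let $Q$, $u$ and $M$ be as in Lemma~\ref{lem:Q}, so that $t_u\leq t_v^M$. Glue to $S$, along $v$, a two-holed torus $A$ with boundary components $v$ and $\delta$. Choose an oriented nonseparating curve $x\subset A$. Both $\varphi$ and the intersection number with $x$ are trivial on $v$. By van Kampen's theorem they define an epimorphism
\[
\varphi^+:\pi_1(S\cup A)\to\Gamma*\Z,
\]
and $\delta$ is a $\varphi^+$-curve.

The subsurface $W=A\cup Q$ has genus two and is bounded by $\delta$ and $u$. Since $\varphi$ is trivial on $\pi_1(Q)$, every curve on $W$ having zero algebraic intersection with $x$ is a $\varphi^+$-curve. Proposition~\ref{prop:key}(b), with $s=v$, gives
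\[
t_v^N\leq t_\delta^Kt_u^K\leq t_\delta^Kt_v^{MK}
\]
for all $N$. Taking $N=MK+1$, we obtain $t_v\leq t_\delta^K$. Now let $a,d\subset S$ be the curves in the definition of admissibility of $\varphi$. Then $t_a$ is bounded above by a power of $t_v$, and hence by a power of $t_\delta$. Thus $\varphi^+$ is admissible.
\end{proof}

By~\eqref{eq:one}, the map from $\pi_1(\Sigma_1^1)$ onto the trivial group is admissible. Applying the proposition $n$ times, we get the following.

\begin{corollary}\label{cor:free}
For every $n\geq0$ there is an admissible epimorphism $\pi_1(\Sigma_{n+1}^1)\to F_n$.
\end{corollary}

\subsection{Surface groups}
Here we attach two handles to a surface of genus $h$ and move them symmetrically with respect to a hyperelliptic involution. The motion gives a relation containing left twists about the boundaries of the two handles, and Proposition~\ref{prop:key} removes these.

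\begin{proposition}\label{prop:surface}
For every $h\geq1$ there is an admissible epimorphism $\pi_1(\Sigma_{h+2}^1)\to\pi_h\times\Z$.
\end{proposition}

\begin{proof}
Put $k=2h+1$. Take the holed disc with $k$ marked points on which~\eqref{eq:daisy} holds, and denote its curves by $\bar\delta,\bar e,\bar u,\bar v_1,\ldots,\bar v_k$. Fill the hole with a one-holed torus $T$, and call the result $\bar S$. Let $S\to\bar S$ be the double cover that is branched at $p_1,\ldots,p_k$ and is trivial over $T$. Let $\iota$ be its deck transformation, and let
\[
\chi:H_1(\bar S-\{p_1,\ldots,p_k\})\to\Z/2
\]
be its monodromy. As $k$ is odd, $\chi$ equals $1$ on $\bar\delta$, $\bar u$ and $\bar v_i$. Their preimages are therefore connected, and we denote them by $\delta$, $u$ and $v_i$. The Euler characteristic of $S$ is $-2-k$, so $S\cong\Sigma_{h+2}^1$. The preimage of $T$ consists of two one-holed tori $T_1$ and $T_2$, with boundaries $e_1$ and $e_2$. The curve $v_i$ bounds a subsurface $V_i$ of genus two, which is the union of $T_1$, $T_2$ and a pair of pants. The curves $\delta,u,e_1,e_2$ bound a four-holed sphere.

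We next define the epimorphism. Collapsing $T_1$, $T_2$ and $\delta$ to three points turns $S$ into $\Sigma_h$, and induces an epimorphism $\varphi_1:\pi_1(S)\to\pi_h$. It is trivial on $\delta$, on $u$ and on each $\pi_1(V_i)$. Let $x\subset T_1$ be an oriented nonseparating curve, let $y=\iota(x)$, and let $\varphi_2:\pi_1(S)\to\Z$ be the intersection number with $[x]-[y]$. Since $\varphi_2$ maps $\pi_1(T_1)$ onto $\Z$, the map
\[
\varphi=(\varphi_1,\varphi_2):\pi_1(S)\to\pi_h\times\Z
\]
is onto. The curves $\delta,u,v_i,e_1,e_2$ are null-homologous, so they are $\varphi$-curves. Moreover, if $c$ is a curve with $\chi(c)=1$, then its preimage $\tilde c$ is preserved by $\iota$ together with its orientation, whereas $\iota$ negates $[x]-[y]$. Hence $\varphi_2(\tilde c)=0$. If in addition $\tilde c\subset V_i$, then $\tilde c$ is a $\varphi$-curve.

We now derive a relation on $\bar S$. Choose curves $c_1,c_2\subset T$ meeting once, and put $\eta=(t_{c_1}t_{c_2})^3$. Then $\eta^2=t_{\bar e}$ by~\eqref{eq:one}, and $\eta$ commutes with the twists about $\bar\delta$, $\bar u$ and all $\bar v_i$. Fix $i$. Inside $\bar v_i$, choose a curve $c_3$ that meets $c_2$ once and bounds, together with $c_1$, an annulus containing $p_i$. Then $\chi(c_1)=\chi(c_2)=0$ and $\chi(c_3)=1$. Writing $t_j=t_{c_j}$, we get from~\eqref{eq:two} and the braid relations that
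\[
t_{\bar v_i}=(t_1t_2t_3)^4=\eta\cdot t_3t_2t_1^2t_2t_3 .
\]
Hence the element $\omega_i=\eta^{-1}t_{\bar v_i}$ can be written as
\[
\omega_i=t_{t_3t_2(c_1)}^2\,t_{t_3(c_2)}^2\,t_{c_3}^2 .
\]
The three curves here lie inside $\bar v_i$. Modulo $2$, their classes are $c_1+c_2+c_3$, $c_2+c_3$ and $c_3$, so $\chi$ equals $1$ on each. Relation~\eqref{eq:daisy} says that $\omega_1\cdots\omega_k=t_{\bar\delta}t_{\bar u}^{-1}\eta^{k-2}$. Squaring this identity and the definition of $\omega_1$, we obtain
\begin{equation}\label{eq:down}
(\omega_1\cdots\omega_k)^2\,t_{\bar u}^2=t_{\bar\delta}^2\,t_{\bar e}^{\,k-2},
\qquad
\omega_1^2\,t_{\bar e}=t_{\bar v_1}^2 .
\end{equation}

A mapping class of $\bar S$ that fixes the marked points and preserves $\chi$ has a unique lift to $S$ fixing $\delta$ pointwise, and lifting is a homomorphism. If $\chi(c)=1$, then $t_c^2$ lifts to $t_{\tilde c}$. The twist $t_{\bar e}$ lifts to $\tau=t_{e_1}t_{e_2}$. Thus $\omega_i$ lifts to a product $\sigma_i$ of three right twists about $\varphi$-curves. With $v=v_1$, the relations~\eqref{eq:down} lift to
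\[
(\sigma_1\cdots\sigma_k)^2\,t_u=t_\delta\,\tau^{k-2},
\qquad
\sigma_1^2\,\tau=t_v .
\]
(The second is a form of Matsumoto's genus-two relation~\cite{m}.) The first gives $\sigma_1^2\leq t_\delta\tau^{k-2}$, and therefore
\begin{equation}\label{eq:global}
t_v\leq t_\delta\,\tau^{k-1}.
\end{equation}

Finally, let $W$ be $V_1$ with a small open disc removed from $T_1-x$. One boundary twist of $W$ is $t_v$, and the other is trivial on $S$. Every curve on $W$ with zero algebraic intersection with $[x]-[y]$ is a $\varphi$-curve. Proposition~\ref{prop:key}(b), with $s=e_1$, shows that $t_{e_1}^N\leq t_v^K$ for all $N$. By symmetry, the same holds for $e_2$. Together with~\eqref{eq:global}, this yields
\[
\tau^N\leq t_v^{2K}\leq t_\delta^{2K}\tau^{2K(k-1)}
\]
for all $N$. Taking $N=2K(k-1)+1$ gives $\tau\leq t_\delta^{2K}$. By~\eqref{eq:global} again, $t_v$ is bounded above by a power of $t_\delta$. Proposition~\ref{prop:key}(a) provides $\varphi$-curves $a$ and $d$, meeting once, with $t_a\leq t_v$. Hence $\varphi$ is admissible.
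\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Let $g\geq h+m+2$. There is an admissible epimorphism $\pi_1(\Sigma_{h+2}^1)\to\pi_h\times\Z$, by Corollary~\ref{cor:free} if $h=0$ and by Proposition~\ref{prop:surface} if $h\geq1$. Applying Proposition~\ref{prop:stab} $g-h-2$ times, we get an admissible epimorphism
\[
\pi_1(\Sigma_g^1)\to(\pi_h\times\Z)*F_{g-h-2}.
\]
Since $g-h-2\geq m$, the group on the right maps onto $\Gamma$. So there is an admissible epimorphism $\pi_1(\Sigma_g^1)\to\Gamma$, and Theorem~\ref{thm:realize} applies. \qed

\subsection{The proof of Theorem~\ref{thm:pencil}}
Fix an integer $K$ as in Proposition~\ref{prop:key}(b), for $\xi$ given by $[x]$. It is an absolute constant, because the configuration there is unique up to diffeomorphism. We show that $C=2K+2$ has the required property.

Let $S=\Sigma_{h+m+2}^1$, with boundary $v$, and let $\varphi:\pi_1(S)\to\Gamma$ be admissible. Take $Q$, $u$ and $M$ from Lemma~\ref{lem:Q}, so that $t_u\leq t_v^M$. By Theorem~\ref{thm:realize}, some power $t_v^L$ has a factorization $R$ into right twists about curves that normally generate $\ker\varphi$.

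Let $k\geq2K+1$. Glue to $S$, along $v$, a surface $A$ of genus $k-1$ with boundary components $v$ and $\delta$. Extend $\varphi$ to $\varphi^+:\pi_1(S\cup A)\to\Gamma$ by making it trivial on $\pi_1(A)$. Then $Z=Q\cup A$ has genus $k$, and every curve on $Z$ is a $\varphi^+$-curve. Choose curves $c_0,\ldots,c_{2k}$ on $Z$ as in~\eqref{eq:D}, so that for $1\leq j\leq k$ a regular neighborhood $Z_j$ of $c_0\cup\cdots\cup c_{2j}$ is bounded by $u$ and a curve $v_j$, with $v_1=v$ and $v_k=\delta$. Put $E_j=t_{c_0}t_{c_1}\cdots t_{c_{2j}}$.

We have $1\leq E_2\leq E_k$ and $4k\geq8K+1$. Relation~\eqref{eq:D}, followed by Proposition~\ref{prop:key}(b) for $W=Z_2$ and $s=v$, gives
\[
t_\delta t_u^{2k-1}=E_k^{4k}\geq E_kE_2^{8K}=E_k(t_{v_2}t_u^3)^K\geq E_k(t_{v_2}t_u)^K\geq E_kt_v^N
\]
for all $N$. Take $N=L+(2k-1)M$. Since $t_v^N\geq t_v^Lt_u^{2k-1}$, we conclude that $t_\delta\geq E_kR$.

Thus $t_\delta$ is a product of right twists about $\varphi^+$-curves, including all the $c_i$ and all the curves of $R$. The $c_i$ normally generate $\pi_1(Z)$, so the curves of this product normally generate $\ker\varphi^+$. None of them is parallel to $\delta$. Otherwise we could cancel $t_\delta$ and write the identity as a product of right twists, not all trivial, which is impossible on a surface with boundary~\cite{hkm}. The resulting fibration therefore has fundamental group $\Gamma$ and a section of square $-1$. Its genus is $h+m+1+k$, which takes every value from $h+m+C$ on. \qed

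\section{The genus of a finitely presented group}\label{sec:genus}

Following~\cite{k}, the \emph{genus} $g(\Gamma)$ of a finitely presented group $\Gamma$ is the least genus of a Lefschetz fibration with a section whose total space has fundamental group $\Gamma$. Fibrations without singular fibers are allowed.

\subsection{Upper and lower bounds}
Let $\gamma(\Gamma)$ be the least $h$ such that $\pi_h$ maps onto $\Gamma$. Clearly $\gamma(\Gamma)\leq g(\Gamma)$. So Theorem~\ref{thm:main}(b) determines the genus of every group up to an error of two.

\begin{theorem}\label{thm:genus}
Every finitely presented group $\Gamma$ satisfies
\[
\gamma(\Gamma)\leq g(\Gamma)\leq\gamma(\Gamma)+2.
\]
\end{theorem}

In the same way, blowing down the section in Theorem~\ref{thm:pencil} shows that the least genus of a Lefschetz pencil with fundamental group $\Gamma$ lies between $\gamma(\Gamma)$ and $\gamma(\Gamma)+C$. This answers~\cite[Question~1.2]{km} up to an additive constant.

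The invariant $\gamma$ does not increase under quotients, and it is subadditive under free products. This gives the following comparison, of the kind asked for in~\cite[Problem~2]{k}.

\begin{corollary}
Let $\Gamma_1,\Gamma_2$ be finitely presented, and let $\Gamma$ be either $\Gamma_1*\Gamma_2$ or $\Gamma_1\times\Gamma_2$. Then
\[
\max\{g(\Gamma_1),g(\Gamma_2)\}-2\leq g(\Gamma)\leq g(\Gamma_1)+g(\Gamma_2)+2.
\]
\end{corollary}

For exact values we need a finer lower bound. The next lemma refines the cup product argument used for free groups in~\cite{k} and the transvection argument of Knavel~\cite{kn}. It relies on Smith's theorem~\cite{s} that a Lefschetz fibration over $\S^2$ with singular fibers has a nonseparating vanishing cycle.

\begin{lemma}\label{lem:lower}
Let $X\to\S^2$ be a genus-$g$ Lefschetz fibration with singular fibers and with a section. Regard $U=H^1(X;\Q)$ as a subspace of $H^1(\Sigma_g;\Q)$, and let $U_0$ be the radical of the restriction to $U$ of the cup product form. Then
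\[
2g\geq\dim U+\dim U_0+2.
\]
\end{lemma}

\begin{proof}
Let $V\subset H_1(\Sigma_g;\Q)$ be the span of the vanishing cycles $c_1,\ldots,c_r$. Poincar\'e duality identifies $U$ with $V^\perp$ and $U_0$ with $V\cap V^\perp$. So the intersection form on $V$ has rank $2g-\dim U-\dim U_0$. This rank is even, and it suffices to show that it is not zero.

Suppose that it is zero. Then $t_{c_1}\cdots t_{c_r}$ acts on homology by $\alpha\mapsto\alpha\pm\sum_i\langle\alpha,c_i\rangle c_i$, where the sign depends only on conventions. This map is the identity. Pairing with $\alpha$ gives $\sum_i\langle\alpha,c_i\rangle^2=0$ for all $\alpha$. Hence every $c_i$ is null-homologous, contrary to Smith's theorem.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $h,m\geq0$, and let $\Gamma$ be either $(\pi_h\times\Z)*F_m$ or $\Z^{2h+1}*F_m$. Then $g(\Gamma)=h+m+2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. Conversely, consider a genus-$g$ fibration with a section and with fundamental group $\Gamma$, and define $U$ and $U_0$ as above. Then $U=H^1(\Gamma;\Q)$, and the form on $U$ factors through the cup product of $\Gamma$. Write $U=U'\oplus H^1(F_m;\Q)$ according to the free product, so that $\dim U'=2h+1$. The second summand has zero cup product with all of $U$. The alternating form on $U'$ is degenerate, because $\dim U'$ is odd. Hence $\dim U_0\geq m+1$.

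In particular there are singular fibers, for otherwise $U=H^1(\Sigma_g;\Q)$ and $U_0=0$. Lemma~\ref{lem:lower} now gives $2g\geq(2h+1+m)+(m+1)+2$.
\end{proof}

\subsection{Free groups and abelian groups}
Problem~1 of~\cite{k} asks for $g(F_n)$ and $g(\Z^n)$. Theorem~\ref{thm:sharp} settles it for free groups and for odd rank.

\begin{corollary}
For every $n\geq1$ we have $g(F_n)=n+1$. If $n$ is odd, then $g(\Z^n)=(n+3)/2$.
\end{corollary}

For the remaining abelian groups we are left with two possible values.

\begin{corollary}
Let $\Gamma$ be an abelian group whose minimal number of generators is $n\geq3$. Then
\[
\lfloor n/2\rfloor+1\leq g(\Gamma)\leq\lfloor n/2\rfloor+2.
\]
\end{corollary}

\begin{proof}
The group $\Gamma$ is a quotient of $\pi_h\times\Z$ with $h=\lfloor n/2\rfloor$, which gives the upper bound. The lower bound is the inequality $g(\Gamma)\geq(n+1)/2$ from~\cite[Section~5]{k}.
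\end{proof}

The upper bound previously known for these groups was $n+1$, due to Kobayashi~\cite{ko}.

\subsection{Groups with two generators}
By Theorem~\ref{thm:main}(a), every finitely presented group with two generators has genus at most $3$. This includes $SL(2,\Z)$, the braid groups, the symmetric groups and the hyperelliptic mapping class groups, for which the bound in~\cite{k,ko} is $4$.

\section{First Betti numbers and problems}\label{sec:problems}

A genus-$g$ Lefschetz fibration with singular fibers satisfies $b_1\leq2g-2$; see~\cite{kn}. Baykur~\cite[Question~20]{b} asked whether $b_1\leq g+1$ holds for all nontrivial pencils, and the same question for fibrations is discussed in~\cite{kn}. The answer is negative in both cases. Indeed, Theorem~\ref{thm:main} for $\pi_{g-2}\times\Z$ gives, for every $g\geq2$, a genus-$g$ fibration with singular fibers and
\[
b_1=2g-3.
\]
This exceeds $g+1$ once $g\geq5$. For every $g\geq C$, Theorem~\ref{thm:pencil} gives a genus-$g$ pencil with $b_1=2(g-C)+1$.

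We close with some questions that our arguments do not decide.

\smallskip
{\bf Problem 1.} For large $h$, is $g(\Z^{2h})$ equal to $h+1$ or to $h+2$? Is there, for every $g\geq 2$, a genus-$g$ Lefschetz fibration with $b_1=2g-2$?

\smallskip
{\bf Problem 2.} We have $g(\pi_h)=\gamma(\pi_h)$ and $g(F_n)=\gamma(F_n)+1$ for $n\geq 1$. Is there a group with $g(\Gamma)=\gamma(\Gamma)+2$?

\smallskip
{\bf Problem 3.} Find the least constant $C$ for which Theorem~\ref{thm:pencil} holds.

\end{document}
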